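# WISC can fail alongside the prime ideal theorem, well-ordered choice and small cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a model of ZF in which WISC fails at every infinite set, although the Boolean prime ideal theorem and Makkai's small cardinality selection axiom hold. In this model every $H^1(X,\Gamma)$ and every Ext group is a set. This gives the separation between WISC and smallness of cohomology that Roberts left open. A second model shows that WISC does not follow from $\mathrm{DC}_\kappa$ together with choice for all well-ordered families. A third satisfies WISC but neither Makkai's axiom nor small violations of choice. No large cardinals are used.

## 1. Introduction

We use Dorais's formulation of WISC, as in [Ro].

> **WISC($X$):** there is a set $Y$ such that for every surjection $q:Z\to X$ there is $s:Y\to Z$ with $q\circ s$ surjective.

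WISC asserts this for all $X$. We compare it with the following principles.

- **BPI:** every nontrivial Boolean algebra has a prime ideal.
- **$\mathrm{AC_{WO}}$:** every well-ordered family of nonempty sets has a choice function.
- **$\mathrm{DC}_\kappa$:** dependent choice for sequences of length $\kappa$.
- **SVC** [B1]: there is a set $S$ such that every nonempty set is a surjective image of $S\times\eta$ for some ordinal $\eta$.
- **REA** (Aczel): every set is contained in a regular set. A nonempty transitive set $H$ is *regular* if, whenever $x\in H$ and $R\subseteq x\times H$ has domain $x$, there is $y\in H$ such that $R\cap(x\times y)$ has domain $x$ and range $y$.
- **SCSA** [Ma]: there is a class function assigning to each set $T$ a set $\|T\|$ and a bijection $T\to\|T\|$, such that $\{\|T\|:T\cong B\}$ is a set for each $B$.

Following Blass [B2], $H^1(X,\Gamma)$ is the collection of isomorphism classes of $\Gamma$-torsors over the discrete set $X$.

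### Previous results

SVC implies WISC (Rathjen [Rat]), and WISC implies that each $H^1(X,\Gamma)$ is a set. The known failures of WISC are these.

- Van den Berg [vdB] showed that WISC($\omega$) fails in Gitik's model, which requires large cardinals.
- Roberts [Ro] showed without large cardinals that WISC($\mathbb N$) can fail in a well-pointed topos.
- Karagila [K1] proved the stronger result that $\mathrm{ZF}+\mathrm{DC}_\kappa+\neg\mathrm{WISC}$ is consistent for any fixed $\kappa$.
- Karagila [K2] later built a model of ZF with many proper-class failures of choice, in which $H^1(X,\Gamma)$ need not be a set.

In the first three models WISC fails at an ordinal, and $\mathrm{AC_{WO}}$ fails in all four. Roberts's covers have finite fibres, so they also refute BPI. Roberts remarks [Ro, §1] that WISC and the smallness of $H^1$ seem inequivalent, but that no separating model was known.

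### New results

Let $V$ be a countable transitive model of $\mathrm{ZFC}+V{=}L$, and let $\kappa$ be an infinite cardinal of $V$. Each model below lies between $V$ and a class-generic extension with the same cardinals and cofinalities. As usual, the constructions give consistency relative to ZF alone.

**Theorem 1.** There is a model of ZF in which:

1. WISC($X$) fails for every infinite set $X$;
2. BPI holds;
3. SCSA holds, with Separation and Replacement for formulas mentioning the class function;
4. every set injects into the power set of an ordinal, and every family of nonempty well-orderable sets has a choice function;
5. every module has an injective resolution, so every $\mathrm{Ext}^n$ is a set.

**Theorem 2.** There is a model of $\mathrm{ZF}+\mathrm{AC_{WO}}+\mathrm{DC}_\kappa+\neg\mathrm{WISC}$.

**Theorem 3.** There is a model of $\mathrm{ZF}+\mathrm{AC_{WO}}+\mathrm{DC}_\kappa+\mathrm{WISC}$ in which SCSA, SVC and BPI all fail.

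**Theorem 4.** In all three models, REA holds and every $H^1(X,\Gamma)$ is a set. Moreover, there is only a set of isomorphism classes of anafunctors between any two small categories.

Theorems 1 and 2 each strengthen Roberts's theorem, and Theorem 2 strengthens Karagila's [K1]. With Theorem 4, each gives the separation Roberts asked about. Theorem 1(1) is optimal, since WISC($X$) holds for finite $X$. Theorems 1 and 3 show that WISC and SCSA are mutually independent. To my knowledge these separations are new. I do not obtain BPI and DC together with $\neg$WISC.

**Sources of the methods.** The first model is a variant of Monro's class version of Cohen's model [Mo]. The proof of BPI follows the maximal-ideal scheme of Halpern and Lévy [HL], combined with Harrington's forcing proof of the Halpern–Läuchli theorem. Ransom [Ran] used Harrington's method to prove BPI in set-sized generalized Cohen models, a result first obtained by Stefanović. Our grid lemma is modelled on the partition principles of Lambie-Hanson and Zucker [LZ]. The proof of $\mathrm{AC_{WO}}$ adapts a classical permutation-model argument [J1, Ch. 8].

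## 2. Smallness principles in ZF

Consider two first-order statements.

> **Sm:** for all sets $X,B$ there is a set $K$ with the following property. Every family $(T_x)_{x\in X}$ of sets, each of which injects into $B$, admits a family of injections $T_x\to K$.
>
> **USm:** the same, with $K$ depending only on $B$.

SCSA implies USm: let $K$ be the union of the sets $\|T\|$ for which $T$ injects into $B$.

**Lemma 2.1.** Sm implies that each $H^1(X,\Gamma)$ is a set. It also implies that there is only a set of isomorphism classes of anafunctors between small categories $\mathcal C,\mathcal D$.

*Proof.* Each fibre of a $\Gamma$-torsor is equinumerous with $\Gamma$. By transport of structure, every torsor over $X$ is isomorphic to one carried by a subset of a fixed set $X\times K$.

Up to isomorphism, an anafunctor is a functor $F:\mathcal D^{op}\times\mathcal C\to\mathrm{Set}$ with every $F(-,c)$ representable [Ma]. Each $F(d,c)$ injects into the set of arrows of $\mathcal D$. So $F$ is isomorphic to a functor whose values are subsets of a fixed $K$. ∎

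**Lemma 2.2.** SVC implies the case $B=2$ of USm.

*Proof.* We may assume $\bigcup_xT_x\neq\emptyset$. Take a surjection $h:S\times\eta\to\bigcup_xT_x$. Send $t\in T_x$ to the set of those $s\in S$ for which $t$ is the first member of $T_x$ listed by $h(s,\cdot)$. Two distinct members of $T_x$ receive disjoint sets, not both empty. So $K=\mathcal P(S)$ works. ∎

We use two standard consequences of BPI. Products of nonempty compact Hausdorff spaces are compact and nonempty. A graph is 3-colourable if all its finite subgraphs are.

**Proposition 2.3.** BPI implies (a) USm, and (b) that every module has an injective resolution.

*Proof.* (a) A fixed-point-free permutation $g$ of a set fixes no ultrafilter on that set, an observation going back to Ellis. Indeed, the graph joining $z$ to $gz$ has degree at most 2, so it is 3-colourable. The ultrafilter contains a colour class $C$, and $gC\cap C=\emptyset$.

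Let $Z_x$ be the nonempty set of injections $T_x\to B$. The product of the Stone spaces $\beta Z_x$ is nonempty, so we can choose ultrafilters $\mathcal U_x$ on $Z_x$. Each $j\in Z_x$ transports $\mathcal U_x$ to an ultrafilter $j_*\mathcal U_x$ on the set of injections $j[T_x]\to B$. Put
$$\iota_x(t)=\{(j[T_x],\,j_*\mathcal U_x,\,j(t)):j\in Z_x\}.$$
These values lie in a set depending only on $B$. If $\iota_x(t)=\iota_x(t')$, then some permutation of $T_x$ fixes $\mathcal U_x$ and sends $t$ to $t'$. Since $\mathrm{Sym}(T_x)$ acts freely on $Z_x$, this permutation is the identity.

(b) This is a standard compactness argument. Any power $Q$ of $\mathbb R/\mathbb Z$ is compact Hausdorff. It is also divisible, using representatives in $[0,1)$.

Let $C\le C'$ be abelian groups and $f:C\to Q$ a homomorphism. For finite $F\subseteq C'$, consider the functions $C'\to Q$ whose restriction to $C+\langle F\rangle$ is a homomorphism extending $f$. They form a nonempty closed subset of $Q^{C'}$. These sets are directed downwards, so they have a common point. Thus $Q$ is injective.

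Consequently each $R$-module $C$ embeds canonically in the injective module $\mathrm{Hom}_{\mathbb Z}\big(R,(\mathbb R/\mathbb Z)^{\mathrm{Hom}_{\mathbb Z}(C,\mathbb R/\mathbb Z)}\big)$. Iterating this construction gives a resolution. ∎

The usual identification of Yoneda $\mathrm{Ext}^n$ with the groups computed from an injective resolution needs only finitely many choices. So Theorem 1(5) follows from Theorem 1(2).

## 3. The construction

### The forcing

Work in $V$, and write $\lambda^*=\lambda^{+\omega+1}$. Fix a definable proper class $\Lambda$ of successor cardinals such that $\lambda_0:=\min\Lambda>\kappa^+$ and
$$(\mu^*)^+<\lambda\quad\text{whenever }\mu<\lambda\text{ lie in }\Lambda .$$

For a set $I$ specified below, put $N_\lambda=I\times\{\lambda\}\times\lambda^*$ and $N=\bigcup_{\lambda\in\Lambda}N_\lambda$. We call $(i,\lambda,\xi)$ a *site*. Its *column* is $i$, its *level* is $\lambda$, and its *cell* is $\{i\}\times\{\lambda\}\times\lambda^*$.

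Certain sets $E\in V$ of sites are called *supports*. Case $k$ below will prove Theorem $k$.

| Case | $I$ | $E$ is a support when |
|---|---|---|
| 1 | $\{0\}$ | $E$ is finite |
| 2 | $\kappa^+$ | $E$ meets at most $\kappa$ columns and has at most $\lambda$ sites of each level $\lambda$ |
| 3 | $\{0\}$ | $E$ has at most $\lambda$ sites of each level $\lambda$ |

Let $\mathbb P$ be the Easton product, over $\lambda\in\Lambda$, of the posets of partial functions $N_\lambda\times\lambda\to2$ of size less than $\lambda$. We regard a condition $p$ as a function on a set of sites, with $p(n)$ a nonempty partial function from the level of $n$ to $2$.

Let $G$ be generic. We use the following standard facts about Easton forcing over GCH ([J2, Ch. 15], [F, Ch. 2]).

- **(E1)** The forcing theorem holds. $V[G]$ satisfies ZFC, including the schemes for formulas mentioning $G$. Cardinals and cofinalities are preserved.
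- **(E2)** Every function $\kappa\to V$ in $V[G]$ belongs to $V$.
- **(E3)** For $\lambda\in\Lambda$, every function $\lambda^*\to V$ in $V[G]$ belongs to $V[G_{\le\lambda}]$.

By GCH, $|\mathbb P_{<\lambda}|\le\lambda$ and $|\mathbb P_{\le\lambda}|=\lambda^*$. Hence $2^{\lambda^*}=(\lambda^*)^+$ in $V[G]$. **From now on, $|x|$ denotes cardinality in $V[G]$.**

Each site $n$ of level $\lambda$ yields a generic function $a_n:\lambda\to2$. These functions are distinct, and their proper initial segments lie in $V$. Write $a$ for the map $n\mapsto a_n$, and put $A_\lambda=a[N_\lambda]$ and $A=\bigcup_\lambda A_\lambda$. Write $p\sqsubseteq e$ if $p(n)\subseteq e(n)$ for all $n\in\operatorname{dom}p$. Thus $p\in G$ exactly when $p\sqsubseteq a$.

### The model

An *embedding* of a support $E$ is an injection $\sigma:E\to N$ in $V$ that preserves levels, and preserves and reflects the relation of being in the same column. Its range is again a support. Put
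$$S_E=\{a\circ\sigma:\sigma\text{ an embedding of }E\},\qquad S=\{(E,e):e\in S_E\}.$$

A *symmetry* is a permutation of $N$ of the form $(i,\lambda,\xi)\mapsto(\tau(i),\lambda,\pi_{i,\lambda}(\xi))$, where the data lie in $V$ and only set-many $\pi_{i,\lambda}$ are nontrivial. Every embedding extends to a symmetry. Symmetries act as automorphisms of $\mathbb P$, and they fix the canonical name of each $S_E$.

Below, *definable* means definable in $(V[G],\in,S)$ with ordinal parameters. Since $V=L$, every member of $V$ is definable.

As in the usual treatment of ordinal definability, reflection gives a definable partial function $\mathrm{ev}$ such that the sets definable from $e$ are exactly the values $\mathrm{ev}(\zeta,e)$. Here the ordinal $\zeta$, called a *code*, specifies an ordinal $\theta$, a formula and ordinal parameters. The formula is evaluated in $(V[G]_\theta,\in,S\cap V[G]_\theta)$. Least codes well-order the sets definable from $e$, uniformly in $e$.

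Let $D(E)$ be the class of sets definable from $a{\restriction}E$, and let $D=\bigcup_ED(E)$. The class $D$ is definable, because it consists of the sets definable from a member of some $S_E$. Put
$$M=\{x:\mathrm{trcl}(\{x\})\subseteq D\}.$$
Finite unions of supports are supports. Therefore:

> **(H)** Every subset of $M$ that is definable from finitely many members of $M$ belongs to $M$.

The class $M$ is transitive and definable, and it contains $V$. So (H) gives $M\models\mathrm{ZF}$. It also gives Separation and Replacement in $M$ for formulas mentioning any definable subclass of $M$. Each $A_\lambda$ and each $S_E$ belongs to $M\cap D(\emptyset)$.

### Two basic lemmas

**Lemma 3.1 (transfer).** Let $E,F$ be disjoint supports, and suppose $a{\restriction}F\in Y\in D(E)$. There is $p\in G$ with $\operatorname{dom}p\subseteq F$ such that $a\circ\sigma\in Y$ whenever $\sigma:F\to N$, the map $\mathrm{id}_E\cup\sigma$ is an embedding, and $p\sqsubseteq a\circ\sigma$.

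*Proof.* Write $Y=\mathrm{ev}(\zeta,a{\restriction}E)$. Let $\varphi$ be the assertion $a{\restriction}F\in\mathrm{ev}(\zeta,a{\restriction}E)$. It is a first-order statement about $\zeta$, $a{\restriction}E$, $a{\restriction}F$ and a set-sized part of $S$ whose name is fixed by all symmetries. Let $q\in G$ force $\varphi$.

Then $q_0=q{\restriction}(E\cup F)$ also forces $\varphi$. Otherwise some $r\le q_0$ forces $\neg\varphi$. Choose a cell-preserving symmetry $\pi$ that fixes $E\cup F$ pointwise and moves the rest of $\operatorname{dom}q$ off $\operatorname{dom}r$. Then $\pi q$ forces $\varphi$ and is compatible with $r$, a contradiction.

Put $p=q{\restriction}F$. Given $\sigma$ as in the statement, extend $\mathrm{id}_E\cup\sigma$ to a symmetry $\pi$. Then $\pi q_0$ belongs to $G$ and forces $a\circ\sigma\in\mathrm{ev}(\zeta,a{\restriction}E)$. ∎

**Lemma 3.2 (copies).** Let $F$ be a support and $p$ a condition with $\operatorname{dom}p\subseteq F$. Suppose $H\in V$ contains at least $\lambda$ sites of each cell of level $\lambda$ that meets $F$. Then some cell-preserving injection $\sigma:F\to H$ in $V$ satisfies $p\sqsubseteq a\circ\sigma$.

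*Proof.* Any condition $q$ mentions fewer than $\lambda$ sites of level $\lambda$. So there is a cell-preserving injection $\sigma:F\to H\setminus\operatorname{dom}q$. Then $q\cup(p\circ\sigma^{-1})$ is a condition extending $q$. The conclusion follows by genericity. ∎

**Corollary 3.3.** If $T\subseteq A_\lambda$, $T\in D(E)$ and $|T|<\lambda^*$, then $T\subseteq a[E]$.

*Proof.* Suppose $a_n\in T$ with $n\notin E$. Apply Lemma 3.1 with $F=\{n\}$. The cell of $n$ contains $\lambda^*$ disjoint ground-model sets of size $\lambda$ that miss $E$. Applying Lemma 3.2 to each gives $\lambda^*$ members of $T$. ∎

## 4. Small sets: proof of Theorem 4

The next lemma is the reason cohomology stays small. It holds in all three cases.

**Lemma 4.1.** Let $\nu\ge\lambda_0$ be a cardinal, and let $T\in M\cap D(E)$ with $|T|\le\nu$. Then each $t\in T$ lies in $D(E\cup F)$ for some support $F$ whose levels are all at most $\nu$.

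*Proof.* Choose supports $F,H$ with $t\in D(E\cup F\cup H)$, where $F$ has levels at most $\nu$, and $H$ is disjoint from $E$ and has levels greater than $\nu$. We may assume $H\ne\emptyset$. By adding sites of level $\lambda_0$, arrange that $F$ meets every column that $H$ meets. Put $E'=E\cup F$. We show that $t\in D(E')$.

For $\sigma:H\to N$ in $V$, the map $\mathrm{id}_{E'}\cup\sigma$ is an embedding exactly when $\sigma$ is a cell-preserving injection whose range misses $E'$. Let $C$ be the set of the functions $a\circ\sigma$ for such $\sigma$. Then
$$C=\{e:\operatorname{dom}e=H,\ (a{\restriction}E')\cup e\in S_{E'\cup H}\}\in D(E').$$
There is a partial function $f\in D(E')$ on $C$ with $f(a{\restriction}H)=t$, namely $f(e)=\mathrm{ev}(\zeta,(a{\restriction}E')\cup e)$ for a suitable $\zeta$. Call two members of $C$ *disjoint* if their ranges are disjoint.

*Step 1: some $e'\in C$ disjoint from $a{\restriction}H$ satisfies $f(e')=t$.* Otherwise $a{\restriction}H$ belongs to
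$$Y=\{e\in C: f(e)\in T,\text{ and no }e'\in C\text{ disjoint from }e\text{ has }f(e')=f(e)\}.$$
This set is in $D(E')$. Each cell meeting $H$ has level $\lambda>\nu$, so it contains $\nu^+$ disjoint sets of size $\lambda$ that miss $E'$. Lemmas 3.1 and 3.2 therefore give $\nu^+$ pairwise disjoint members of $Y$. The function $f$ maps them injectively into $T$, contradicting $|T|\le\nu$.

*Step 2.* Write $e'=a\circ\sigma'$. Apply Lemma 3.1, over $E'$ and with the support $H\cup\sigma'[H]$, to the assertion $f(a{\restriction}H)=f(a\circ\sigma')$. We obtain conditions $p,p'$ with domains contained in $H$ such that $p\sqsubseteq a{\restriction}H$ and
$$e_1,e_2\in C\text{ disjoint},\quad p\sqsubseteq e_1,\quad p'\sqsubseteq e_2\quad\Longrightarrow\quad f(e_1)=f(e_2),$$
both values being defined.

Let $e\in C$ satisfy $p\sqsubseteq e$. By Lemma 3.2 there is $e_2\in C$ with $p'\sqsubseteq e_2$ that is disjoint from both $e$ and $a{\restriction}H$. Hence $f(e)=f(e_2)=t$. So $t$ is the constant value of $f$ on the nonempty set $\{e\in C:p\sqsubseteq e\}$. Since $p\in V$, this defines $t$ from $a{\restriction}E'$. ∎

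Let $\Sigma_\nu$ be the union of the sets $S_F$ over all supports $F$ with levels at most $\nu$. Let $K_\nu=\mathcal P(\Sigma_\nu\times\nu^+)\cap M$. Both sets belong to $M$.

**Corollary 4.2.** If $\nu\ge\lambda_0$, $T\in M$ and $|T|\le\nu$, then $M$ contains an injection $T\to K_\nu$.

*Proof.* Say $T\in D(E)$, and put $c=a{\restriction}E$. For $e\in\Sigma_\nu$, let $T_e$ consist of the members of $T$ definable from $(c,e)$, ordered by least codes. Its order type is less than $\nu^+$. By Lemma 4.1 the sets $T_e$ cover $T$. Hence
$$\iota(t)=\{(e,\xi):t\text{ is the }\xi\text{-th member of }T_e\}\tag{1}$$
defines an injection. By (H), its values lie in $K_\nu$ and $\iota\in M$. ∎

**Proof of Theorem 4.** Given $X,B\in M$, put $\nu=|X\times B|+\lambda_0$. For any family $(T_x)$ in $M$ as in Sm, the disjoint union of the $T_x$ has size at most $\nu$. So it injects into $K_\nu$ in $M$. Thus $M\models\mathrm{Sm}$, and Lemma 2.1 applies.

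For REA, take $\lambda\in\Lambda$, put $\nu=\lambda^*$, and let $H=\{x\in M:|\mathrm{trcl}(x)|\le\nu\}$. Every member of $M$ is contained in such a set $H$. The set $H$ is transitive, belongs to $M\cap D(\emptyset)$, and has size at most $2^\nu=\nu^+$. No level lies in $(\lambda,\nu^+]$. By Lemma 4.1, each member of $H$ is therefore definable from a member of $\Sigma_\lambda$. Counting embeddings in $V$ gives $|\Sigma_\lambda|\le\nu$.

Suppose $x\in H$, and $R\in M$ is a subset of $x\times H$ with domain $x$. For each $(z,e)\in x\times\Sigma_\lambda$, take the least-coded $v$ definable from $e$ with $(z,v)\in R$, if there is one. The set $y$ of these $v$ is in $M$ by (H). It has size at most $\nu$, so $y\in H$. It witnesses regularity. ∎

## 5. Case 1: supports, SCSA and the failure of WISC

Sections 5 and 6 concern Case 1. The class $A$ has a definable linear order: first by length, then lexicographically. So for a support $E$ and $u=a[E]$, the class $D(E)$ consists of the sets definable from $u$. We denote it by $D(u)$.

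A *basic set of level $\lambda$* is a set $[s]=\{b\in A_\lambda:s\subseteq b\}$ with $s\in(2^{<\lambda})^V$. Basic sets are nonempty by genericity, and they lie in $D(\emptyset)$. A *box* is a finite product of basic sets, whose levels may differ or repeat.

**Lemma 5.1 (continuity).** Let $b_1,\dots,b_k$ be distinct members of $A\setminus u$, and suppose $(b_1,\dots,b_k)\in Y\in D(u)$. Then $Y$ contains a box around this tuple whose factors are pairwise disjoint and miss $u$.

*Proof.* Write $b_j=a_{n_j}$, and take $p$ from Lemma 3.1 with $F=\{n_1,\dots,n_k\}$. Choose proper initial segments $s_j$ of $b_j$ that contain whatever $p$ specifies at $n_j$. Take them long enough that the sets $[s_j]$ are pairwise disjoint and miss $u$. Lemma 3.1 then applies to every tuple in $\prod_j[s_j]$. ∎

**Lemma 5.2.** Each $x\in M$ has a least finite $u\subseteq A$ with $x\in D(u)$. We denote it by $\operatorname{supp}x$.

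*Proof.* It suffices to show that $x\in D(u)\cap D(v)$ implies $x\in D(u\cap v)$. Let the tuples $b,b'$ enumerate $u\setminus v$ and $v\setminus u$. Write $x=f(b)=g(b')$ with partial functions $f,g\in D(u\cap v)$. By Lemma 5.1 there are boxes $U\ni b$ and $U'\ni b'$ such that $f(y)=g(y')$ for all $y\in U$ and $y'\in U'$. So $x$ is the constant value of $f$ on $U$. ∎

The function $\operatorname{supp}$ is definable.

**Proof of Theorem 1(3).** Given $T\in M$, use formula (1) with $c=\operatorname{supp}T$ and $\nu=|T|+\lambda_0$. This defines an injection $\iota_T:T\to K_\nu$ uniformly in $T$. Put $\|T\|=\iota_T[T]$. Equinumerous sets have the same $\nu$, so their values $\|T\|$ are subsets of the same $K_\nu$. The claim about Separation and Replacement follows from (H). ∎

**Proof of Theorem 1(4).** Send $x\in M$ to the pair consisting of $\operatorname{supp}x$ and the least code of $x$ from $\operatorname{supp}x$. This map is definable and injective. List $\operatorname{supp}x$ in increasing order and use Gödel pairing to code the pair by a set of ordinals. This proves the first assertion.

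Suppose $T$ is well-orderable in $M$. Then $T\subseteq D(v)$ for some finite $v$. So $\bigcup_{t\in T}\operatorname{supp}t$ is finite, and it lies in $D(\operatorname{supp}T)$. By Corollary 3.3, applied at each level, it is contained in $\operatorname{supp}T$. Thus $T\subseteq D(\operatorname{supp}T)$. Taking the least-coded member gives a definable choice from every such nonempty $T$. ∎

**Proof of Theorem 1(1).** First consider $\omega$. Given $Y\in M$, choose $\lambda\in\Lambda$ above $|Y|$. Let $Z$ be the set of injective finite sequences from $A_\lambda$, and let $q:Z\to\omega$ be the length map, which is surjective. For $s:Y\to Z$ in $M$, the entries of the sequences in the range of $s$ form a subset of $A_\lambda$ of size less than $\lambda$. By Corollary 3.3 this set is finite. So $q\circ s$ is bounded, and WISC($\omega$) fails.

Now work in $M$, and let $X$ be infinite. By (4) we may assume $X\subseteq\mathcal P(\eta)$. The sets $\{x\in X:\xi\in x\}$, for $\xi<\eta$, separate points, so infinitely many of them are distinct. Hence $\omega$ injects into $\mathcal P(X)$. By a classical ZF theorem of Kuratowski, this implies that $X$ surjects onto $\omega$. Pulling covers back along this surjection shows that a witness for WISC($X$) would also witness WISC($\omega$). ∎

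## 6. Case 1: the prime ideal theorem

We begin with a combinatorial lemma in $V$.

**Lemma 6.1 (GCH).** Let $\lambda$ be an infinite cardinal, and let $|X_j|=\lambda^{+2j}$ for $1\le j\le d$.

(i) Every map from $\prod_jX_j$ to a set of size at most $\lambda$ is constant on some $\prod_jH_j$, where $H_j\subseteq X_j$ and $|H_j|=|X_j|$.

(ii) Let $f_i$, for $i\in\prod_jX_j$, be functions with domains of size at most $\lambda$ and values in a fixed set of size at most $\lambda$. There are sets $H_j\subseteq X_j$ with $|H_j|=|X_j|$, and a function $r$, such that:

- (a) the functions $f_i$, for $i\in\prod_jH_j$, all extend $r$ and pairwise agree on their common domains;
- (b) for every set $Z$ of size at most $\lambda$ there is $Z'$ of size at most $\lambda$ such that $Z\cap\operatorname{dom}f_i\subseteq\operatorname{dom}r$ for all $i\in\prod_j(H_j\setminus Z')$.

*Proof.* Use induction on $d$; the case $d=0$ is trivial. Put $X'=\prod_{j<d}X_j$ and $\nu=\lambda^{+2(d-1)}$. Then $|X'|\le\nu$ and $|X_d|=\nu^{++}$.

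(i) Each $\alpha\in X_d$ induces a map on $X'$, and there are at most $\nu^+$ such maps. Choose $H_d$ of full size on which the induced map is constant. Apply the induction hypothesis to that map.

(ii) Let $B_\alpha=\bigcup_{i\in X'}\operatorname{dom}f_{i,\alpha}$, a set of size at most $\nu$. The $\Delta$-system lemma gives $H_d\subseteq X_d$ of full size and a set $B$ with $B_\alpha\cap B_\beta=B$ for distinct $\alpha,\beta\in H_d$.

The structures $(B_\alpha,(f_{i,\alpha})_{i\in X'})$ have at most $2^\nu=\nu^+$ isomorphism types over $B$. Shrink $H_d$ so that, for all $\alpha,\beta\in H_d$, some bijection $B_\alpha\to B_\beta$ fixes $B$ pointwise and carries every $f_{i,\alpha}$ to $f_{i,\beta}$.

Fix $\alpha_0\in H_d$. Apply the induction hypothesis to $(f_{i,\alpha_0})_i$, obtaining $H_1,\dots,H_{d-1}$ and $r'$. Put $r=r'{\restriction}B$.

We have $f_{i,\alpha}{\restriction}B=f_{i,\alpha_0}{\restriction}B$, so all the selected functions extend $r$. Consider two of them, $f_{i,\alpha}$ and $f_{i',\beta}$. If $\alpha=\beta$, they agree by the isomorphism with $\alpha_0$. If $\alpha\ne\beta$, their common domain lies in $B$, where they coincide with $f_{i,\alpha_0}$ and $f_{i',\alpha_0}$. This proves (a).

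For (b), take the set $Z'$ given by induction. Add to it the at most $\lambda$ many $\alpha\in H_d$ for which $B_\alpha\setminus B$ meets $Z$. ∎

Call a set $Y$ *grid-dense* in a box $U_1\times\dots\times U_d$ if the following holds. For every $n\ge1$ and all basic sets $U_{j,m}\subseteq U_j$ ($1\le j\le d$, $m<n$), there are $b_{j,m}\in U_{j,m}$ with
$$\prod_{j}\{b_{j,m}:m<n\}\subseteq Y.$$

**Lemma 6.2.** In $V[G]$, let $c:U\to\lambda$ colour a box $U=\prod_{j=1}^d[s_j]$ whose factors all have level $\lambda$. Then some colour class is grid-dense in some box contained in $U$.

*Proof.* Extend $c$ to $A_\lambda^d$, and regard it as a function $N_\lambda^d\to\lambda$. By (E3) it has a $\mathbb P_{\le\lambda}$-name $\dot c$, which we may assume is forced to be such a function. Work in $V$. Write conditions of $\mathbb P_{\le\lambda}$ as $p=(p^-,p^+)$, where $p^-\in\mathbb P_{<\lambda}$ and $p^+$ is the part of level $\lambda$.

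By genericity it suffices to find, below any given $p$, a condition $\bar r$, sequences $t_j\supseteq s_j$ in $2^{<\lambda}$ and a colour $\varepsilon$ with this property:

> $(*)$ For all $q\le\bar r$, all $n\ge 1$ and all $w_{j,m}\supseteq t_j$ in $2^{<\lambda}$ ($m<n$), there are $q'\le q$ and sites $\alpha_{j,m}$ such that $w_{j,m}\subseteq q'(\alpha_{j,m})$ and $q'$ forces $\dot c=\varepsilon$ on $\prod_j\{\alpha_{j,m}:m<n\}$.

Choose disjoint sets $X_j\subseteq N_\lambda\setminus\operatorname{dom}p$ with $|X_j|=\lambda^{+2j}$. For each $i=(i_1,\dots,i_d)\in\prod_jX_j$, choose $p_i\le p$ that decides $\dot c(i)$ and for which each $p_i(i_j)$ is a nonempty member of $2^{<\lambda}$ extending $s_j$.

Apply Lemma 6.1(i) and shrink the $X_j$. We may then assume that the lower part $p_i^-=r^-$, the decided value $\varepsilon$, and the sequences $p_i(i_j)=t_j$ are independent of $i$. Next apply Lemma 6.1(ii) to the $p_i^+$, viewed as functions on sites. This gives sets $H_j$ and a function $r$. Put $\bar r=(r^-,r)$.

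To see that $\bar r\le p$, apply (b) with $Z=\operatorname{dom}p^+$. Since every $p_i$ extends $p$, this gives $\operatorname{dom}p^+\subseteq\operatorname{dom}r$. On these sites $r$ agrees with the selected $p_i^+$, which extend $p^+$.

To prove $(*)$, apply (b) with $Z=\operatorname{dom}q^+$. Choose distinct sites $\alpha_{j,m}\in H_j\setminus(Z\cup Z')$. Consider the finitely many $p_i$ with $i\in\prod_j\{\alpha_{j,m}:m<n\}$.

- They agree with one another, by (a).
- They are compatible with $q$. Their lower part is $r^-$, and their values at sites of $Z$ are values of $r$.
- Their union has value $t_j$ at $\alpha_{j,m}$, a site that $q$ does not mention.

Take their union with $q$, and extend the value at each $\alpha_{j,m}$ to $w_{j,m}$. This is the required $q'$. ∎

**Lemma 6.3 (grid lemma).** In $V[G]$, for any 2-colouring $c$ of any box $U$, some colour class is grid-dense in some box contained in $U$.

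*Proof.* Use induction on the number of levels occurring in $U$. The empty product is trivial, and Lemma 6.2 handles one level.

Otherwise write $U=U^-\times U^+$, where $U^+$ collects the factors of the highest level $\lambda$. Let $\mu$ be the highest level in $U^-$. Colour $y\in U^+$ by the function $c(\cdot,y):U^-\to2$. This uses at most $2^{\mu^*}=(\mu^*)^+<\lambda$ colours.

By Lemma 6.2 there is $c':U^-\to2$ such that $\{y:c(\cdot,y)=c'\}$ is grid-dense in a box $U_1^+\subseteq U^+$. By induction, some class $c'^{-1}(\varepsilon)$ is grid-dense in a box $U_1^-\subseteq U^-$. Then $c^{-1}(\varepsilon)$ is grid-dense in $U_1^-\times U_1^+$. ∎

**Proof of Theorem 1(2).** Let $\mathbb B\in M\cap D(u)$ be a nontrivial Boolean algebra. List the proper ideals of $\mathbb B$ that lie in $D(u)$ in order of least codes. Going through the list, keep an ideal whenever it generates a proper ideal together with those already kept. The kept ideals generate an ideal $J\in D(u)$ that is maximal among the proper ideals in $D(u)$. By (H), $J\in M$. We show that $J$ is prime.

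Suppose that $x\in\mathbb B$ and $x,\neg x\notin J$. Write $x=f(b)$, where $f\in D(u)$ is a partial function and $b$ is a tuple of distinct members of $A\setminus u$. By Lemma 5.1 there is a box $U$, with pairwise disjoint factors missing $u$, such that
$$f(y)\in\mathbb B\quad\text{and}\quad f(y),\neg f(y)\notin J\qquad\text{for all }y\in U.$$

In $V[G]$, extend $J$ to a prime ideal $\mathfrak p$. Colour $y\in U$ according to whether $f(y)\in\mathfrak p$, and apply Lemma 6.3. After replacing $f$ by $\neg f$ if necessary, the set $\{y:f(y)\in\mathfrak p\}$ is grid-dense in a box $U'=\prod_jU'_j\subseteq U$.

The ideal generated by $J\cup f[U']$ lies in $D(u)$ and strictly contains $J$, so it is improper. Hence there are $n\ge1$ and distinct $b_{j,m}\in U'_j$ ($m<n$) such that
$$\neg\bigvee\Big\{f(y):y\in\prod_j\{b_{j,m}:m<n\}\Big\}\in J.\tag{2}$$
Statement (2) is a property of the tuple $(b_{j,m})$ definable from $u$. By Lemma 5.1 there are basic sets $U_{j,m}\subseteq U'_j$ such that (2) holds for every choice of $b_{j,m}\in U_{j,m}$.

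By grid-density, some such choice puts every $f(y)$ occurring in (2) into $\mathfrak p$. Then $\mathfrak p$ contains both the join and its complement, a contradiction. ∎

This completes the proof of Theorem 1.

## 7. Cases 2 and 3

**Lemma 7.1.** In Cases 2 and 3, $M\models\mathrm{DC}_\kappa+\mathrm{AC_{WO}}$.

*Proof.* Let $(y_\xi)_{\xi<\kappa}\in V[G]$ be a sequence of members of $M$. Write $y_\xi=\mathrm{ev}(\zeta_\xi,a{\restriction}E_\xi)$. By (E2) the sequence $(\zeta_\xi,E_\xi)_\xi$ is in $V$. So $\bigcup_\xi E_\xi$ is a support, and $(y_\xi)_\xi\in M$. Thus $M$ is closed under $\kappa$-sequences in the ZFC model $V[G]$, which gives $\mathrm{DC}_\kappa$.

Now let $(Y_\alpha)_{\alpha<\delta}\in M\cap D(E)$ be a sequence of nonempty sets. By Replacement there is $\eta$ such that each $Y_\alpha$ meets $D(E\cup F)$ for some support $F$ that is disjoint from $E$ and has levels below $\eta$.

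In Case 2, let $I'$ consist of the columns met by $E$ together with $\kappa$ further columns. In Case 3, let $I'=I$. In $V$, choose $H$ consisting of $\lambda$ sites outside $E$ from each cell with column in $I'$ and level $\lambda<\eta$. Then $H$ is a support. We claim that every $Y_\alpha$ meets $D(E\cup H)$.

Take $F$ as above and $\zeta$ with $\mathrm{ev}(\zeta,a{\restriction}(E\cup F))\in Y_\alpha$. Let $p$ be the condition that Lemma 3.1 gives for
$$\{e\in S_F:\mathrm{ev}(\zeta,(a{\restriction}E)\cup e)\in Y_\alpha\}\in D(E).$$
There is $\sigma_0:F\to H$ such that $\mathrm{id}_E\cup\sigma_0$ is an embedding. To obtain it, fix the columns met by $E$, send the other columns of $F$ injectively into the rest of $I'$, and then map cell by cell.

Apply Lemma 3.2 to $\sigma_0[F]$ and $p\circ\sigma_0^{-1}$. It gives a cell-preserving injection $\sigma_1:\sigma_0[F]\to H$ with $p\sqsubseteq a\circ\sigma_1\sigma_0$. Hence
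$$\mathrm{ev}\big(\zeta,(a{\restriction}E)\cup(a\circ\sigma_1\sigma_0)\big)\in Y_\alpha\cap D(E\cup H).$$
This proves the claim. Taking from each $Y_\alpha$ the member with least code from $a{\restriction}(E\cup H)$ gives a choice function in $M$. ∎

**Proof of Theorem 2.** Use Case 2. Write $a_n\sim a_m$ when $n$ and $m$ have the same column. This relation is definable from the sets $S_E$ with $|E|=2$. Let $X=A_{\lambda_0}/{\sim}$, which has one member for each of the $\kappa^+$ columns. For each $\lambda\in\Lambda$, the model $M$ contains the surjection
$$q_\lambda:A_\lambda\to X,\qquad q_\lambda(b)=\{b'\in A_{\lambda_0}:b'\sim b\}.$$

Given $Y\in M$, choose $\lambda>|Y|$. By Corollary 3.3, the range of any $s:Y\to A_\lambda$ in $M$ is contained in $a[E]$ for some support $E$. Since $E$ meets at most $\kappa$ columns, $q_\lambda\circ s$ is not surjective. So WISC($X$) fails. Lemma 7.1 gives the rest. ∎

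**Proof of Theorem 3.** Use Case 3. Lemma 7.1 gives $\mathrm{AC_{WO}}$ and $\mathrm{DC}_\kappa$.

*WISC holds.* Let $X\in M$ be nonempty, and choose $\mu\in\Lambda$ with $\nu:=\mu^*\ge|X|$. We show that $Y=X\times\Sigma_\nu$ witnesses WISC($X$).

Let $q:Z\to X$ be a surjection in $M$. In $V[G]$, choose for each $x\in X$ a point $z_x\in q^{-1}(x)$ and a support $F_x$ with $z_x\in D(F_x)$. By (E3) and $|\mathbb P_{\le\mu}|=\nu$, there is a set $\mathcal F\in V$ of at most $\nu$ supports containing every $F_x$. The sites of $\bigcup\mathcal F$ with level greater than $\nu$ form a support $H$. Each $z_x$ is definable from $(a{\restriction}H,e)$ for some $e\in\Sigma_\nu$.

Fix $z_*\in Z$. Let $s(x,e)$ be the least-coded member of $q^{-1}(x)$ definable from $(a{\restriction}H,e)$, or $z_*$ if there is none. Then $s:Y\to Z$ lies in $M$, and $q\circ s$ is surjective.

*SCSA, SVC and BPI fail.* By Section 2, each of them implies the case $B=2$ of USm. Suppose $K\in M$ witnesses that case. Put $\nu=|K|+\lambda_0$, and choose $\lambda\in\Lambda$ above $\nu$.

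In $M$, let $Q$ be the set of $\lambda$-sequences from $A_\lambda$ modulo agreement on a final segment. Then $M$ contains a family of injections $j_T:T\to K$, indexed by the two-element subsets $T$ of $Q$. Choose $E$ such that $K$ and this family lie in $D(E)$.

In $V$, choose pairwise distinct sites $n_\xi,m_\xi\in N_\lambda\setminus E$ for $\xi<\lambda$. They form a support $H$. For $e\in S_H$, let $x_e$ and $y_e$ be the classes in $Q$ of $(e(n_\xi))_\xi$ and $(e(m_\xi))_\xi$. These two classes are distinct. Write $x,y$ for the classes obtained from $e=a{\restriction}H$, and put $k=j_{\{x,y\}}(x)$.

By Lemma 4.1, $k\in D(E\cup F)$ for a support $F$ with levels at most $\nu$. In particular $F$ is disjoint from $H$. Apply Lemma 3.1, over $E\cup F$, to
$$Y=\{e\in S_H:j_{\{x_e,y_e\}}(x_e)=k\}.$$
The resulting condition $p$ mentions fewer than $\lambda$ sites. So $\operatorname{dom}p\subseteq\{n_\xi,m_\xi:\xi<\beta\}$ for some $\beta<\lambda$.

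Let $\sigma:H\to H$ interchange $n_\xi$ and $m_\xi$ for $\xi\ge\beta$ and fix the other sites. Then $p\sqsubseteq a\circ\sigma$, so $a\circ\sigma\in Y$. But $x_{a\circ\sigma}=y$ and $y_{a\circ\sigma}=x$. Hence $j_{\{x,y\}}(y)=k=j_{\{x,y\}}(x)$, contradicting injectivity. ∎
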